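\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{Defi}{Definition}

\title{Pathwise uniqueness for reflected Brownian motion\\ is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Semimartingale Reflected Brownian Motion (SRBM) in the orthant solves a Skorokhod problem with Brownian input. It exists, and is unique in law, exactly when the reflection matrix is completely-$\mathcal S$. Whether it is a function of its input, or equivalently whether pathwise uniqueness holds, is known only for special classes of matrices.

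We prove that this property has no effective characterization. In dimension $87$, and for one fixed non-singular covariance matrix, no algorithm can tell from a rational completely-$\mathcal S$ matrix whether pathwise uniqueness holds for all starting states. The same is true for the existence of a strong solution from the origin, and for the property that the process forgets its starting state. The proof rests on a criterion for strong existence, valid in every dimension for a class of SRBMs which avoid the edges of the orthant, in terms of the Lyapunov exponent of a random product of projections.
\end{abstract}

\section{Introduction}
The Skorokhod problem keeps a path inside the orthant $\R^d_+$ by pushing it at the boundary, in directions given by the columns of a reflection matrix $R$. With a Brownian input the result is an SRBM, the standard model of a queueing network in heavy traffic \cite{HR,W95}. The input represents the fluctuations of arrivals and services, and the output represents the queue lengths.

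A basic question is whether the input determines the output. Coupling arguments, strong approximations and pathwise sensitivity analysis all rely on this. The corresponding question for the \emph{law} of the output was settled by Reiman and Williams \cite{RW} and Taylor and Williams \cite{TW}, through a condition on $R$ which can be checked by linear programming. The pathwise question has remained open. Sufficient conditions were found by Harrison and Reiman \cite{HR}, Dupuis and Ishii \cite{DI} and Williams \cite{W95}. The deterministic problem can have several solutions \cite{BEK}, but this says nothing about typical Brownian inputs. Only in 2024 did Bass and Burdzy \cite{BB1} show that pathwise uniqueness can fail for an SRBM. Their examples are planar and return to the corner, and they note that their method does not cover processes which leave the corner for good.

In this paper we show that the general question is undecidable. No algorithm decides pathwise uniqueness for an SRBM, even when the dimension and the non-singular covariance matrix are fixed and the starting state is not part of the input.

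Our starting point is the theorem of Gamarnik and Katz \cite{GK} that stability of a fluid path of a Skorokhod problem is undecidable. Their result concerns a deterministic input, a given starting state and an unbounded dimension. They identify the obstacle to a result about the SRBM itself: one seems to need control of a noisy trajectory for an infinite time. Undecidability has recently been established for other continuous-time models, including polynomial vector fields \cite{Ko} and Hawkes processes \cite{BK}.

We do not control the trajectory at all. The computation takes place in the \emph{difference} of two trajectories with the same input, where the noise cancels. A small difference is multiplied by a projection at each visit to a face \cite{An,LR}, and the noise tries every finite sequence of faces at arbitrarily small times. We arrange that some sequence annihilates the difference if and only if a given instance of the Post Correspondence Problem is solvable. If there is no such sequence, differences grow fast enough to emerge from zero.

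Several ingredients come from earlier work. The growth is produced by the two-face mechanism of \cite{BB1}, where the size of an initial perturbation is also chosen by looking into the future. Lyapunov exponents of reflected Brownian motions with a common input were studied in \cite{BCJ}. Testing a computation with a rank one matrix is Paterson's device \cite{Pa}, and matrix mortality was used in \cite{TB} to show that Lyapunov exponents are uncomputable. Those reductions choose their matrices freely. Here they must be projections of corank one which can be applied in any order, and their entries also determine the law of that order. Our criterion adapts standard arguments on stable and unstable manifolds of random systems \cite{FGS,LY}.

Section~\ref{s:main} gives the definitions and the main result, Theorem~\ref{t:main}. Section~\ref{s:pcp} recalls the Post Correspondence Problem, and Section~\ref{s:red} converts an instance of it into a reflection matrix. Section~\ref{s:dyn} proves the criterion for strong existence. Section~\ref{s:end} chooses the parameters and completes the proof.

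We write $e_j$ for the unit vectors, $\one$ for the vector of ones, $R_j$ for the $j$-th column of $R$, and $R^-$ for the matrix of negative parts of its entries. \emph{Face} $j$ is $\{z\in\R^d_+:z_j=0\}$, and an \emph{edge} is the intersection of two faces. We put $z_{ij}=(z_i,z_j)$. The letters $c,C$ denote positive constants which may change from line to line.

\section{Skorokhod problem and strong solutions}\label{s:main}
Let $\Sigma$ be positive definite, let $R$ have unit diagonal, and let $z_0\in\R^d_+$. A \emph{solution from $z_0$} consists of a filtered probability space, a driftless Brownian motion $B$ with covariance $\Sigma$ for this filtration, and continuous adapted processes $Y,Z$ such that
\begin{align}
Z(t)&=z_0+B(t)+RY(t)\in\R^d_+,\label{e:sk}\\
Y(0)&=0,\qquad Y_j\text{ is non-decreasing},\qquad \int_0^\infty Z_j\,dY_j=0,\quad 1\le j\le d.\notag
\end{align}
The solution is \emph{strong} if it is adapted to the completed filtration of $B$. \emph{Pathwise uniqueness} holds from $z_0$ if any two solutions with the same filtration and the same $B$ coincide almost surely. By Girsanov's theorem, adding a drift to $B$ would not affect pathwise uniqueness.

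The matrix $R$ is completely-$\mathcal S$ if each of its principal submatrices maps some non-negative vector to a strictly positive one.

\begin{theorem}[\cite{TW}]\label{t:tw}
If $R$ is completely-$\mathcal S$, then a solution exists from every $z_0$, and the law of $(B,Y,Z)$ is unique.
\end{theorem}

By the Yamada--Watanabe theorem \cite{Ku}, pathwise uniqueness from $z_0$ is therefore equivalent to the existence of a strong solution from $z_0$. The next theorem summarizes the recent progress. It is not used below.

\begin{theorem}[\cite{BB1,BB2}]
Let $\Sigma=I$ and let $R$ be completely-$\mathcal S$. Pathwise uniqueness holds if the matrix of absolute values of the entries of $I-R$ has spectral radius at most one. It fails if $d=2$, $R_{12}=-a$, $R_{21}=b$, $a>b>0$ and $\log(ab)>\frac\pi2(a-b)$.
\end{theorem}

We consider three properties of the pair $(\Sigma,R)$.
\begin{enumerate}
\item[\textbf{(a)}] Pathwise uniqueness holds from every starting state.
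\item[\textbf{(b)}] There is a strong solution from the origin.
\item[\textbf{(c)}] The process forgets its starting state: any two solutions with the same $B$, started from interior points, satisfy $t^{-1/2}(Z(t)-Z'(t))\to0$ in probability as $t\to\infty$.
\end{enumerate}

\begin{theorem}\label{t:main}
For every $d\ge87$ there is a rational positive definite $d\times d$ matrix $\Sigma$ for which each of (a), (b) and (c) is undecidable. Namely, no algorithm, given a rational completely-$\mathcal S$ matrix $R$, determines whether $(\Sigma,R)$ has the property. This remains true under the promise that either all three properties hold or all three fail.
\end{theorem}

Thus the completely-$\mathcal S$ condition has no checkable counterpart for strong solutions. The theorem has some limits. Our matrices are singular. In the negative instances uniqueness fails from the origin, that is for a network started empty, while it holds from interior points. We do not know whether the problem is undecidable for non-singular $R$, or for a prescribed interior starting state. We have not tried to minimize the dimension.

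\section{Post Correspondence Problem and undecidability}\label{s:pcp}
An instance of the Post Correspondence Problem is a list of pairs of binary words $(\alpha_i,\beta_i)$. It asks for a non-empty sequence of indices along which the concatenation of the $\alpha_i$ equals that of the $\beta_i$.

\begin{theorem}[\cite{Ne}]\label{t:pcp}
The Post Correspondence Problem with five pairs is undecidable.
\end{theorem}

We call an instance with five pairs \emph{solvable} if
\[
\alpha_1\alpha_{i_1}\cdots\alpha_{i_n}=\beta_1\beta_{i_1}\cdots\beta_{i_n}
\]
for some $n\ge0$ and $i_1,\dots,i_n$. Solvability is undecidable, since each of the five pairs can be tried as the first one.

\section{A reduction of the Post Correspondence Problem into a Skorokhod problem}\label{s:red}
We first describe the plan. Define the projections $P_j=I-R_je_j^T$. For a word $w=j_1\cdots j_k$ in the faces let $|w|=k$ and $P_w=P_{j_k}\cdots P_{j_1}$. We build $R$ so that some $P_w$ annihilates the columns of $R$ exactly when the instance is solvable. Two sizes of a rational number are used. In the real sense $R$ is close to a simple matrix which does not depend on the instance, and this makes the SRBM tractable. In the $p$-adic sense many entries of $R$ are large, and this prevents words which do not follow the intended computation from producing zero.

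The simple matrix is as follows. The faces $3,\dots,87$ are partitioned into \emph{blocks}. Let $R^{b,\delta}$ have unit diagonal and entries
\[
R_{12}=-2,\qquad R_{21}=b,\qquad R_{2k}=-\delta\quad(k\ge3),\qquad R_{kl}=1\quad(k,l\text{ in the same block}),
\]
with all other entries zero.

\begin{prop}\label{p:alg}
There are a prime $p$, a partition into blocks, and a word $w_0$ with distinct letters, containing $1$ but not $2$, with the following property. Fix rationals $b>2$ and $\delta>0$ with denominators prime to $p$. Given an instance, and an integer $m\equiv1\pmod p$ exceeding a constant and the lengths of the words of the instance, one can compute $R\in\Q^{87\times87}$ with unit diagonal and $\sigma\in\Q^{87}$ such that, with $\eta=1/m$:
\begin{enumerate}
\item[(i)] $|R-R^{b,\delta}|+|\sigma-e_2|\le C\eta$, and the entries of $R$ and $\sigma$ have a common denominator $H$ with $\log H\le C\eta^{-4}$;
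\item[(ii)] $P_w\sigma$ is a multiple of $\sigma$ whenever $w$ ends with $w_0$;
\item[(iii)] if the instance is solvable, then $P_wR=0$ for some $w$;
\item[(iv)] if it is not solvable, then $P_w\sigma\ne0$ for every $w$.
\end{enumerate}
The constants do not depend on the instance.
\end{prop}

\subsection{The program}
The odd prime $p$ will be fixed in the next subsection. Congruences are modulo $p$, between rationals with denominators prime to $p$. Put
\[
q=p+1,\qquad \zeta=1+p\eta^2,\qquad \theta=\zeta^{-m^3}.
\]
Then $\eta\equiv\zeta\equiv\theta\equiv q\equiv1$. Write the two letters of the alphabet as the digits $0$ and $p$, and let $[\alpha]$ be the value of a string in base $q$. Then $[\alpha]\equiv0$ and $[1\alpha]\equiv1$, and $\alpha\mapsto[1\alpha]$ is injective.

Let $V=\Q^{38}$ have the basis $f_0,f_*,f_1,f_2,f_3$ together with the $33$ vectors $X_0,X_{i,1},X_{i,2}$, where $X\in\{U,W,K\}$ and $1\le i\le5$. Write $x_r$ for the coordinate functionals. The $36$ basis vectors other than $f_0,f_*$ are called \emph{registers}. Define
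\[
A_0=f_0,\quad A_1=f_0+\eta f_1,\quad A_2=f_0+2\eta f_1+\eta^2f_2,\quad A_3=f_0+3\eta f_1+\eta^2f_3 .
\]
These four vectors, $f_*$ and the $33$ vectors above form a second basis, whose members are called \emph{places}. Real norms refer to the first basis and congruences to the second.

Think of $A,U,W,K$ as four tokens, each of which can occupy the places bearing its name. An \emph{instruction} $a\mapsto a'$ replaces a multiple of the place $a$, its \emph{source}, by the same multiple of the vector $a'$. There are $49$ instructions. The first is
\[
A_0\mapsto A_1+\theta\big(K_0+[1\alpha_1]U_0+[1\beta_1]W_0\big).
\]
The others form six routines. Routine $0$ is $A_1\mapsto A_2$, $A_2\mapsto A_3$, $A_3\mapsto\zeta^{-1}A_1$. For $1\le i\le 5$, routine $i$ begins with
\[
U_0\mapsto\theta q^{|\alpha_i|}U_{i,1},\qquad W_0\mapsto\theta q^{|\beta_i|}W_{i,1},\qquad
K_0\mapsto\theta\big(K_{i,1}+[\alpha_i]U_{i,1}+[\beta_i]W_{i,1}\big).
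\]
It continues with $X_{i,1}\mapsto\theta X_{i,2}$ for $X=U,W,K$, and ends with $X_{i,2}\mapsto\theta X_0$ for $X=U,W,K$.

A \emph{legal run} starts from the vector $A_0$, executes the first instruction, and then executes routines in any order. A vector met at any stage of such a run is \emph{legal}. Between routines the vector is
\begin{equation}\label{e:base}
\zeta^{-N}A_1+\theta^{1+3n}\big(K_0+[1\alpha]U_0+[1\beta]W_0\big).
\end{equation}
Here $N$ counts the uses of routine $0$, the other routines used are $i_1,\dots,i_n$, and $\alpha=\alpha_1\alpha_{i_1}\cdots\alpha_{i_n}$, $\beta=\beta_1\beta_{i_1}\cdots\beta_{i_n}$. Every legal vector is congruent to the sum of its occupied places, which we call its \emph{marker}. The marker of \eqref{e:base} is the \emph{base marker}. The markers just before and just after an instruction $j$ depend only on $j$. Let $E_j$ be the span of the places occurring in these two markers.

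Consider an instruction $j$ of the form $a\mapsto a'$. If it moves $U$, $W$ or $K$, let $\varphi^0_j$ be the coordinate of its source. If it moves $A$ to $A_i$, let $\varphi_j^0=x_1-i\eta x_0$. In both cases $\varphi_j^0$ vanishes on all places of $E_j$ except $a$, and $\varphi_j^0(a)\in\{1,-\eta,2\eta\}$. Put
\[
u_j=(a-a')/\varphi_j^0(a).
\]
Then $\varphi_j^0(u_j)=1$. The map $v\mapsto v-\varphi^0_j(v)u_j$ executes the instruction on $E_j$, and it fixes the vectors of $E_j$ in which the source is empty.

Each instruction will be one face. Face $2$ is not an instruction. For it we put
\[
u_2=f_0-2f_*,\qquad \varphi_2^0=(1+2b)x_0+bx_*-\delta\sum_{r\text{ register}}x_r,\qquad E_2=\Q u_2,
\]
so that again $\varphi_2^0(u_2)=1$. These $50$ faces are called \emph{guarded}.

\subsection{Guards and resets}
For an instruction $j$, let $\bar u_j$ be the marker before $j$ minus the marker after $j$. Let $\bar u_2=u_2$. Each $u_j$ is congruent to a non-zero multiple of $\bar u_j$. Let $\mathcal X$ be the finite set of all markers and all $\bar u_j$. In the basis of places, $\mathcal X$ and the $E_j$ do not depend on the instance, on $m$ or on $p$. Moreover:
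\begin{equation}\label{e:sep}
\mathcal X\cap E_j\text{ consists of }\bar u_j\text{ and, for an instruction, the markers before and after }j.
\end{equation}
Indeed, for an instruction $j$, the space $E_j$ contains two places of the moving token and one place of each other token. No two instructions move a token between the same two places, and the place $A_0$ occurs only for the first instruction. The place $f_*$ occurs only in $\bar u_2$.

We now make three choices, all with rational coordinates in the basis of places.

First, choose a functional $\bar\psi_0$ equal to $1$ on $A_0,A_1,W_0$ and to $-1$ on $K_0,U_0$, which is non-zero on all of $\mathcal X$ except the base marker. This is possible. It equals $1$ on $A_0$ and on the vector $\bar u_j$ of the first instruction. Every remaining member of $\mathcal X$ involves a place where the value is free.

Second, choose a basis $(\bar v_r)$ of $\ker\bar\psi_0$, indexed by the set $\mathcal R$ consisting of $*$ and the registers. Let $(\bar\psi_0,(\bar\psi_r))$ be dual to $(A_0,(\bar v_r))$, and put $\bar S_Jx=x-\sum_{r\in J}\bar\psi_r(x)\bar v_r$. We require that
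\begin{equation}\label{e:gen}
\bar S_Jx\notin E_j\quad\text{for all guarded }j,\ \ x\in\mathcal X\setminus\{A_0\},\ \ \emptyset\ne J\subsetneq\mathcal R .
\end{equation}
Each of these conditions is Zariski open in the irreducible set of bases, so it suffices to satisfy them one at a time. Write $x=\bar\psi_0(x)A_0+x'$, where $0\ne x'\in\ker\bar\psi_0$. Since $\dim E_j\le5$, there is $z\in\ker\bar\psi_0$, independent of $x'$, with $x-z\notin E_j$. Take a basis in which $z$ has an index in $J$ and $x'-z$ has an index outside $J$. Then $\bar S_Jx=x-z$.

Third, for each guarded $j$ choose a functional $g_j$ which vanishes on $E_j$, and is non-zero on $\mathcal X\setminus E_j$ and on all the vectors in \eqref{e:gen}.

Now fix an odd prime $p$ which divides no denominator of these data, and no numerator of the values just required to be non-zero. Let $\bar x_r$ be the functional obtained from $x_r$ by setting $\eta=1$ in its coordinates in the basis of places. Define
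\[
\varphi_j=\varphi_j^0+\frac\theta p\,g_j\quad(j\text{ guarded}),\qquad
\psi_r=x_r+\theta(\bar\psi_r-\bar x_r)\quad(r\in\{0\}\cup\mathcal R).
\]
Then $\psi_r\equiv\bar\psi_r$. So the $\psi_r$ form a basis, and the dual basis consists of $A_0$ and vectors $v_r\equiv\bar v_r$. For each $r\in\mathcal R$ we add a face $j$, called the \emph{reset} of $r$, with $u_j=v_r$ and $\varphi_j=\psi_r$. Face $1$ is the reset of $*$. There are now $50+37=87$ faces, and we set
\[
R_{ij}=\varphi_i(u_j).
\]
The block of a register consists of its reset and of the instructions with that source. The four instructions which move $A$ are put in the block of $f_1$. The word $w_0$ lists the resets.

\subsection{Proof of Proposition~\ref{p:alg}}
Let $\widehat P_jv=v-\varphi_j(v)u_j$ and $\Phi v=(\varphi_i(v))_{i\le87}$. Then $\Phi\widehat P_j=P_j\Phi$ and $R_j=\Phi u_j$. The map $\Phi$ is injective, because the common kernel of the $\psi_r$, $r\in\mathcal R$, is $\Q A_0$, and $\varphi_2(A_0)\neq0$. Put $\sigma=\Phi A_0/(1+2b)$.

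We have $\theta=e^{-pm+o(1)}$, so $\theta q^{m+1}$ is smaller than any power of $\eta$. A functional with bounded values on the places has norm $O(\eta^{-2})$. Also $1-\zeta^{-1}=O(\eta^2)$. It follows from the formulas that, for a face $j$ in the block of a register $r$, the pair $(u_j,\varphi_j)$ is within $C\eta$ of $(r,x_r)$. Likewise $(u_1,\varphi_1)$ is within $C\eta$ of $(f_*,x_*)$, and $\varphi_2$ is within $C\eta$ of $\varphi_2^0$. This gives the first part of (i). All entries are fixed rational functions of $\eta,\zeta,\theta$ and of integers at most $q^{m+1}$. Hence $\log H\le Cm^3\log m$.

The projections of the resets commute. Let $S_J$ be their product over $J\subset\mathcal R$. Then $S_{\mathcal R}v=\psi_0(v)A_0$, which gives (ii). On the vector \eqref{e:base} the value of $\psi_0$ is
\begin{equation}\label{e:test}
\zeta^{-N}-\theta^{2+3n}\big(1+[1\alpha]-[1\beta]\big).
\end{equation}
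Since $\zeta=(m^2+p)/m^2$ in lowest terms, the only integer which is a power of $\zeta$ is $1$. So \eqref{e:test} vanishes if and only if $\alpha=\beta$ and $N=m^3(2+3n)$. If the instance is solvable, take $w_0$, then a legal run for which \eqref{e:test} vanishes, then $w_0$ again. This word annihilates $V$, which proves (iii).

Suppose the instance is not solvable. Consider vectors of the following three types:
\begin{enumerate}
\item[(1)] legal vectors;
\item[(2)] vectors $v$ with $v\equiv\bar u_j$ and $\varphi_j(v)=0$, for some guarded $j$;
\item[(3)] vectors $S_Jv$, where $v\ne A_0$ is of type (1) or (2) and $\emptyset\ne J\subsetneq\mathcal R$.
\end{enumerate}
All of them are non-zero, by \eqref{e:gen} in the third case. We claim that each $\widehat P_j$ maps such a vector $v$ to a non-zero multiple of such a vector. This proves (iv).

Let $j$ be guarded. If $g_j(v)\not\equiv0$, then $\varphi_j(v)$ has $p$-adic valuation $-1$. Hence $-\widehat P_jv/\varphi_j(v)\equiv u_j$, and a multiple of $\widehat P_jv$ is of type (2). If $g_j(v)\equiv0$, then \eqref{e:sep} and \eqref{e:gen} leave three cases. Either $v$ is of type (2) with the same $j$, or $v$ is legal with the marker after $j$, or $v$ is legal with the marker before $j$. In the first two cases $\widehat P_jv=v$. In the third, $\widehat P_jv$ is legal.

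A reset fixes $A_0$. It maps any other vector of the three types either to a vector of type (3), or to $\psi_0(v')A_0$ with $v'$ of type (1) or (2). If $v'$ has the form \eqref{e:base}, then $\psi_0(v')\ne0$ by \eqref{e:test}. Otherwise $\psi_0(v')\not\equiv0$ by the choice of $\bar\psi_0$. This proves the claim. \qed

\section{Dynamics of the Skorokhod problem}\label{s:dyn}
In this section the dimension $d\ge2$ is arbitrary. Let $\mathcal L=\frac12\sum\Sigma_{ij}\partial_i\partial_j$.

\begin{Defi}\label{d:reg}
The pair $(\Sigma,R)$ is \emph{regular} if $R^-$ has spectral radius less than one, and there is a function $F=\sum_{i<j}F_{ij}(z_{ij})$ with the following properties. Each $F_{ij}$ is a positive multiple of $\log|z_{ij}|$ plus a smooth function of the polar angle of $z_{ij}$. Off the edges,
\begin{equation}\label{e:reg}
\mathcal LF\ge c\sum_{i<j}|z_{ij}|^{-2},\qquad\text{and}\qquad R_k\cdot\nabla F\ge c\sum_{i\ne k}z_i^{-1}\ \text{ on face }k .
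\end{equation}
\end{Defi}

On face $k$ we have $|\nabla F|\le C\sum_{i\ne k}z_i^{-1}$. So regularity persists, with the same $F$, under small changes of $R$. A regular $R$ is completely-$\mathcal S$, as the vector $(I-R^-)^{-1}\one$ shows. Skorokhod's one-dimensional formula, applied to each coordinate, shows that any solution with a continuous input $x$ satisfies, coordinatewise,
\begin{equation}\label{e:osc}
y(t)-y(s)\le(I-R^-)^{-1}\max_{s\le u\le t}\big(x(s)-x(u)\big).
\end{equation}
Off the edges only one face acts at a time, and the same formula determines the solution from its input. If a path avoids the edges during $[s,t]$, its \emph{word on $[s,t]$} lists the faces visited, with consecutive repetitions deleted. This word $w$ is finite, and we put $\Pi(s,t)=P_w$. Since $P_j^2=P_j$, we have $\Pi(s,u)=\Pi(t,u)\Pi(s,t)$.

Unless stated otherwise, $Z$ starts from the origin. By Theorem~\ref{t:tw} it obeys Brownian scaling, so the rescaled paths on the intervals $[e^k,e^{k+1}]$ form a stationary sequence. By Lemma~\ref{l:mom} below and subadditivity, the limit
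\[
\lambda=\lambda(\Sigma,R)=\lim_{n\to\infty}\frac1n\,\E\log^+\|\Pi(1,e^n)\|
\]
exists and is finite. The next theorem is our key analytic result. The value $1/2$ is the growth exponent of the process itself.

\begin{theorem}\label{t:crit}
Let $(\Sigma,R)$ be regular. If $\lambda<1/2$, then pathwise uniqueness holds from the origin. If $\lambda>1/2$, then there is no strong solution from the origin.
\end{theorem}

We assume regularity for the rest of this section.

\subsection{Visits to the faces}
Let $N$ be the length of the word on $[1,e]$, and let $\rho$ be the minimum over $[1,e]$ of the second smallest coordinate of $Z$. Define
\[
dQ=\sum_{i<j}|Z_{ij}|^{-2}dt+\sum_{i\ne k}Z_i^{-1}dY_k,\qquad Q=\int_1^edQ .
\]

\begin{lemma}\label{l:mom}
Almost surely, a solution from any starting state visits no edge at a positive time. For the solution from the origin, $Q$ and $N$ have moments of all orders, bounded locally uniformly in $R$. Also $\E|Z_{ij}(1)|^{-2}<\infty$ and $\E|\log\rho|<\infty$. Finally, $Z(1)$ has a density, which is bounded away from zero on compact subsets of the interior.
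\end{lemma}

\begin{proof}
Off the edges, It\^o's formula gives $dF(Z)=dM+dA$, where $M$ is a local martingale, $dA\ge c\,dQ$ and $d\langle M\rangle\le C\,dQ$. So for small $\eps>0$,
\begin{equation}\label{e:super}
\exp\Big(-\eps F(Z(t))+\tfrac12\eps c\int^t dQ\Big)
\end{equation}
is a positive local supermartingale. Since $F\to-\infty$ at the edges, a solution which is off the edges never reaches them. Each $Z_i$ has quadratic variation $\Sigma_{ii}t$, so it spends zero Lebesgue time at $0$. Hence $Z(t)$ is almost surely interior for almost every $t$. This proves the first claim.

By scaling, $F(Z(e))$ has the law of $F(Z(1))+C_0$ for a constant $C_0$. Apply Tanaka's formula to $\max(F(Z),-l)$, whose supremum is integrable by \eqref{e:osc}. This gives $\E\int_1^e\one\{F(Z)>-l\}\,dA\le C_0$. Letting $l\to\infty$ we get $\E Q\le C$. By scaling again,
\[
\E|Z_{ij}(1)|^{-2}=\E\int_1^e|Z_{ij}|^{-2}dt\le C .
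\]
Together with \eqref{e:osc} and H\"older's inequality, this shows that $|F(Z(1))|$ has a bounded exponential moment. Now \eqref{e:super} and the Cauchy--Schwarz inequality bound an exponential moment of $Q$. The maximal inequality for \eqref{e:super} gives $\E|\log\rho|<\infty$.

The polar angle $\omega$ of $Z_{ij}$ is a semimartingale on $[1,e]$. Its quadratic variation, and the total variation of its drift, are at most $CQ$. Adjacent letters $i,j$ in the word require a crossing of $[0,\pi/2]$ by $\omega$. Integrate against $d\omega$ the sign which points away from the more recently visited of the two faces. This bounds the number of crossings by $C(1+Q+|M'|)$, where $M'$ is the terminal value of a martingale with quadratic variation at most $CQ$. The Burkholder inequality gives the moments of $N$.

By scaling, $Z(t)$ is almost surely interior for every $t>0$. Thus $Z(1)=Z(t)+B(1)-B(t)$ for some rational $t<1$, and the law of $Z(1)$ is absolutely continuous. It dominates the law of a Brownian motion started at $Z(1/2)$ and killed at the boundary, which gives the lower bound.
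\end{proof}

Fix a word $w$ of length at least two, without equal adjacent letters. Let $\tau\ge2$ be the least integer such that $w$ occurs, as consecutive letters, in the word on $[e,e^\tau]$. Let $T$ be the length of the word on $[1,e^\tau]$. Let $T_k$ be the same quantity with all times multiplied by $e^k$.

\begin{lemma}\label{l:word}
$T$ has moments of all orders, bounded locally uniformly in $R$. In particular $\E\max_{0\le k\le n}T_k=O(\sqrt n)$.
\end{lemma}

\begin{proof}
Define an input $g$ on $[0,1]$ as follows. Put $g(t)=2t\one$ for $t\le1/2$. Then, for each letter $j$ of $w$ in turn, steer the state from $\one$ to $\one-e_j$, push slightly against face $j$, and return to $\one$ along a segment. If an input $x$ is uniformly within $2\eps$ of $g$, then $|y(1/2)|\le C\eps$ by \eqref{e:osc}. The one-dimensional formula is continuous in the input and in $R$. So for small $\eps$, every solution with input $x$ has the word $w$ on $[1/2,1]$, and this remains true for nearby $R$.

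Let $l=\lceil\sqrt n\rceil$ and $t_k=e^{kl}$. For $1\le k\le n/l$ consider the events
\[
\sup_{t_{k-1}\le t\le t_k}\big|B(t)-B(t_{k-1})-\sqrt{t_k}\,g(t/t_k)\big|\le\eps\sqrt{t_k}.
\]
They are independent, and for large $n$ each has probability at least $c$. The bound $\sup_{t\le t_{k-1}}|B(t)|\le\eps\sqrt{t_k}$ fails with probability at most $Ce^{-l}$. When both hold, $w$ occurs in $[t_k/2,t_k]$. Hence $\pr(\tau>n)\le Ce^{-c\sqrt n}$. The claim follows from the moments of $N$, stationarity and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Linearization}
Put $\bar Z_k=e^{-k/2}Z(e^k)$ and $\Gamma_k=e^{-1/2}\Pi(e^{k-1},e^k)$.

\begin{lemma}\label{l:lin}
There are positive random variables $\mu_k$, determined by $\bar Z_{k-1}$ and the increments of $B$ on $[e^{k-1},e^k]$, such that $(\Gamma_k,\mu_k)$ is stationary, $\E\log^+(1/\mu_k)<\infty$, and the following holds almost surely. Suppose $\bar Z_{k-1}$ is replaced by $\bar Z_{k-1}+v\in\R_+^d$, with $|v|\le\mu_k$, and the increments of $B$ are unchanged. Then the new solution avoids the edges during $[e^{k-1},e^k]$, and $\bar Z_k$ is replaced by $\bar Z_k+\Gamma_kv$.
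\end{lemma}

\begin{proof}
By scaling take $k=1$. Divide $[1,e]$ into $n$ equal cells. For a cell $[s,t]$ and a coordinate $i$ let
\[
\xi=Z_i(s)+\min_{s\le u\le t}\big(B_i(u)-B_i(s)\big).
\]
Given the past at time $s$, this variable has a density bounded by $C\sqrt n$. Let $\xi_n$ be the least $|\xi|$ over all cells and coordinates, and let $\Theta=\sup_n n^{-3}/\xi_n$. Then $\pr(\Theta>x)\le C/x$.

Take the least $n$ for which every coordinate of $Z$ oscillates by at most $\rho/4$ on every cell. By \eqref{e:osc}, $n\le 1+C(h/\rho)^3$, where $h$ is the $\frac13$-H\"older seminorm of $B$ on $[1,e]$. So $\log n$ is integrable. On each cell all coordinates except one, say $i$, stay above $3\rho/4$. Then $Y_i$ increases by $\xi^-$ on the cell, and face $i$ is visited exactly when $\xi<0$.

Perturb the state at the start of the cell by $v$, where $|v|<\min(\xi_n,\rho/C)$. In the one-dimensional formula $Y_i$ changes by at most $|v_i|$ throughout the cell, so the other coordinates stay positive. The total increase of $Y_i$ becomes $(\xi+v_i)^-$. Hence the perturbation at the end of the cell is $P_iv$ if face $i$ is visited, and $v$ otherwise. By induction over the cells, $\mu_1=C^{-N-1}\min(\rho,\xi_n)$ works. Its logarithm has an integrable negative part, since $\xi_n\ge n^{-3}/\Theta$.
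\end{proof}

The proof also shows that, almost surely, every visit to a face $j$ at a positive time is a point of increase of $Y_j$. By stationarity and a union bound, for each $c>0$,
\begin{equation}\label{e:temp}
\pr\big(\mu_{n+k}\ge\eps e^{-c|k|}\text{ for all }k\in\mathbb Z\big)\to1\quad\text{as }\eps\to0,\ \text{uniformly in }n .
\end{equation}

\subsection{The case $\lambda<1/2$}
Let $Z,Z'$ be solutions from the origin with the same $B$, conditionally independent given $B$, as in the Yamada--Watanabe construction. The pair obeys Brownian scaling, so $(\bar Z_k,\bar Z_k')$ is stationary. It suffices to show that $Z(1)=Z'(1)$ almost surely. In that case $Z=Z'$ by scaling, so $Z$ is a function of $B$. So is $Y$, since $dY_j=\one\{Z_j=0\}\,d(Z_j-B_j)$ off the edges. By Theorem~\ref{t:tw} every solution is then this same function of its $B$.

For interior $x,x'$, start two solutions at time $1$ from $x$ and $x'$ with the same input. Let $\pi(x,x')$ be the probability that $\bar Z_k-\bar Z'_k\to0$. We claim that $\pi>0$ everywhere.

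By Kingman's theorem and $\lambda<1/2$, the norm $\|\Gamma_k\cdots\Gamma_1\|$ decays exponentially with positive probability. On this event, Lemma~\ref{l:lin} and \eqref{e:temp} show that all sufficiently small perturbations of $\bar Z_0$ evolve linearly forever and tend to zero. Since $\bar Z_0$ has a density, there are $\eps>0$ and a compact interior set $G$ of positive measure such that $\pi(y,y')>0$ whenever $y\in G$, $y'$ is interior and $|y-y'|\le\eps$. Given $x,x'$, take $k$ large. With positive probability neither solution touches the boundary during $[1,e^k]$, and $\bar Z_k\in G$. Then $|\bar Z_k-\bar Z_k'|=e^{-k/2}|x-x'|\le\eps$. This proves the claim.

By L\'evy's zero--one law, $\pi(\bar Z_k,\bar Z_k')$ converges to the indicator of $\{\bar Z_k-\bar Z'_k\to0\}$. A positive stationary sequence cannot tend to zero with positive probability. So $\bar Z_k-\bar Z'_k\to0$ almost surely, and stationarity gives $\bar Z_0=\bar Z'_0$.

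\subsection{The case $\lambda>1/2$}
For a unit vector $v$ let $a_n=\log|\Gamma_n\cdots\Gamma_1v|$, with $a_0=0$. Since $\lambda>1/2$, there are a coordinate vector $v$ and $c>0$ with $\limsup_n\E a_n^+/n>c$. Call $n$ a \emph{record} if $a_n-a_k\ge c(n-k)$ for all $0\le k\le n$. As in Pliss's lemma,
\[
a_n^+-cn\le\max_{0\le k\le n}(a_k-ck)\le\sum_{k=1}^n\log^+\|\Gamma_k\|\;\one\{k\text{ is a record}\}.
\]
The variables $\log^+\|\Gamma_k\|$ are integrable and identically distributed. So there is $c_0>0$ such that infinitely many $n$ are records with probability at least $4c_0$. We consider only such $n$.

Let $h$ be the density of $\bar Z_0$. Choose a compact interior set $\mathcal K$ and a number $M$ so that $\bar Z_0\in\mathcal K$ and $h(\bar Z_0)\le M$ with probability at least $1-c_0$. Choose $\eps$ so that the probability in \eqref{e:temp} is at least $1-c_0$. Then with probability at least $2c_0$,
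\begin{equation}\label{e:good}
\bar Z_0\in\mathcal K,\quad h(\bar Z_0)\le M,\quad n\text{ is a record},\quad \mu_k\ge\eps e^{-c(n-k)}\ \ (1\le k\le n).
\end{equation}

Let $\mathcal G$ be generated by the increments of $B$ after time $1$. It is independent of $\bar Z_0$, and $\bar Z_n=\Phi_n(\bar Z_0)$ for a $\mathcal G$-measurable map $\Phi_n$. Let $G_n$ be the $\mathcal G$-measurable set of values of $\bar Z_0$ for which \eqref{e:good} holds. Then $\E\,\mathrm{Leb}(G_n)\ge2c_0/M$.

Take $x\in G_n$ and perturb it by $tv$, with $|t|\le\eps e^{-a_n}\le\eps e^{-cn}$. For large $n$ these points lie in a fixed compact interior set $\mathcal K'$. The linearized perturbation at step $k-1$ has size at most $\eps e^{a_{k-1}-a_n}\le\mu_k$. By Lemma~\ref{l:lin}, $\Phi_n$ maps this segment affinely onto a segment of length $2\eps$.

Suppose the solution is strong. By martingale convergence, $Z(1)$ is the $L^2$ limit of its conditional expectations given the increments of $B$ on $[e^{-n},1]$. By scaling, there are $\mathcal G$-measurable $y_n$ with $\bar Z_n-y_n\to0$ in probability. Let
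\[
D_n=\{x\in\mathcal K':|\Phi_n(x)-y_n|>\eps/2\}.
\]
Since $h$ is bounded below on $\mathcal K'$, we have $\E\,\mathrm{Leb}(D_n)\to0$. But at least half of each of the segments above lies in $D_n$. The Vitali covering lemma, applied on each line parallel to $v$, gives $\mathrm{Leb}(G_n)\le10\,\mathrm{Leb}(D_n)$. This is a contradiction, and Theorem~\ref{t:crit} is proved. \qed

\section{Choice of the parameters and undecidability}\label{s:end}
Now $d=87$. A process started on several faces behaves at first like the SRBM of a principal submatrix. To treat all starting states, we need every proper principal submatrix to have exponent below $1/2$, while the full matrix has exponent above $1/2$ unless the instance is solvable. We achieve this by tuning faces $1$ and $2$ close to the threshold. Each further face adds a little to the exponent, through the entry $-\delta$.

For a set $I$ of faces, the \emph{$I$-system} is the SRBM from the origin with the principal submatrices of $\Sigma$ and $R$ on $I$. Let $\lambda_I$ be its exponent, and let $I_*=\{1,\dots,87\}$. For $0\le\gamma<1/86$ let $\Sigma^\gamma$ have unit diagonal, $\Sigma^\gamma_{12}=\Sigma^\gamma_{21}=0$, and all other entries $-\gamma$. It is positive definite.

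\subsection{Regularity and the number of cycles}
\begin{lemma}\label{l:reg}
For $\gamma>0$ and $b>2$, every $I$-system of $(\Sigma^\gamma,R^{b,0})$ with $|I|\ge2$ is regular.
\end{lemma}

\begin{proof}
The matrix of negative parts is nilpotent. For $\{i,j\}\ne\{1,2\}$ put
\[
F_{ij}=\tfrac12\log(z_i^2+2\gamma z_iz_j+z_j^2)+\eps\tilde\omega^2,
\]
where $\tilde\omega$ is the polar angle in linear coordinates which make the covariance of $B_{ij}$ the identity. The first term is $\mathcal L$-harmonic, so $\mathcal LF_{ij}\ge c|z_{ij}|^{-2}$. For small $\eps$, both partial derivatives of $F_{ij}$ are at least $c/|z_{ij}|$.

Let $(r,\omega)$ be the polar coordinates of $z_{12}$, with $\omega=0$ on face $2$. As in \cite{VW}, we use the harmonic functions $\log r+a\omega$. Put
\[
F_{12}=M(\log r+a\omega+\eps\omega^2),\qquad 2<a<b .
\]
Then $\mathcal LF_{12}=M\eps/r^2$. Its derivative along $R_2$ on face $2$ is $M(a-2)/r$. Along $R_1$ on face $1$ it is $M(b-a-\eps\pi)/r$, which is positive for small $\eps$. The other faces do not push $z_{12}$.

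Sum over the pairs in $I$. The only negative terms in \eqref{e:reg} come from $R_{12}=-2$ acting on the $F_{1j}$ on face $2$. They are at least $-C/z_1$, and $F_{12}$ absorbs them when $M$ is large.
\end{proof}

Let $\{1,2\}\subset I$. A \emph{cycle} is a visit to face $1$ such that the previous visit to one of the faces $1,2$ was to face $2$. Let $n_I$ be the expected number of cycles of the $I$-system in $(1,e]$. Put $\kappa=\log(2b)$. A cycle will multiply differences by about $e^\kappa$.

\begin{lemma}\label{l:tune}
There are rationals $\gamma,\delta>0$ and $b>2$, with denominators prime to $p$, and $c_1>0$, such that the following holds for $\Sigma=\Sigma^\gamma$ and all $R$ with unit diagonal close enough to $R^{b,\delta}$. Every $I$-system with $|I|\ge2$ is regular, and
\[
\kappa n_{I_*}\ge\tfrac12+c_1,\qquad \kappa n_I\le\tfrac12-c_1\quad\text{for }\{1,2\}\subset I\subsetneq I_* .
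\]
\end{lemma}

\begin{proof}
The function $\Psi(b)=\frac\pi2(b-2)/\log(2b)$ increases continuously from $0$ to $\infty$ on $(2,\infty)$. Let $\Psi(b_*)=1$ and $R^*=R^{b_*,0}$.

\emph{Step 1: an identity.} Let $\gamma>0$, let $b$ be near $b_*$, and let $R$ be near $R^*$. Let $a_t=b$ if the last of the faces $1,2$ visited by time $t$ is face $1$, and $a_t=2$ otherwise. Apply It\^o's formula to $\log r+a_t\omega$. Between the jumps of $a_t$ this function is harmonic, and the pushes $(1,b)$ on face $1$ and $(-2,1)$ on face $2$ contribute nothing. It jumps by $\frac\pi2(b-2)$ at each cycle, and has no other jumps. By scaling, its expected increment over $[1,e]$ is $1/2$. All terms are integrable by Lemma~\ref{l:mom}. Therefore
\begin{equation}\label{e:id}
\tfrac\pi2(b-2)\,n_I=\tfrac12+\delta G_I+O(|R-R^{b,\delta}|),
\end{equation}
where
\[
G_I=\E\int_1^eg_t\,dY_I(t),\qquad g_t=\frac{\sin\omega+a_t\cos\omega}{r},\qquad Y_I=\sum_{k\in I,\ k\ge3}Y_k .
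\]

\emph{Step 2: the independent case.} Consider $G_I$ at $\gamma=0$, $b=b_*$, $R=R^*$. The first two coordinates form an autonomous regular system, independent of $Y_I$. Moreover $Y_I(t)$ is the sum, over the blocks which meet $I$, of $\max_{s\le t}\max_k(-B_k(s))$, where $k$ ranges over the part of the block in $I$. By scaling,
\[
G_I=\tfrac12\,\E g_1\cdot\E Y_I(1),\qquad 0<\E g_1<\infty .
\]
Hence $G_I<G_{I_*}$ for every $I\ne I_*$.

\emph{Step 3: continuity.} Let $(\gamma_n,b_n,R_n)\to(\gamma,b_*,R^*)$, with $\gamma\ge0$. By \eqref{e:osc} the laws of $(B,Y,Z)$ are tight. Every limit solves the limiting problem, so they converge by Theorem~\ref{t:tw}; see also \cite{W98}. Realize the convergence almost surely. In the limit $r>0$ at positive times, and every visit to face $1$ or $2$ is a point of increase of $Y_1$ or $Y_2$. So $g_t$ converges boundedly on $[1,e]$, and uniformly away from the finitely many jumps of $a_t$. Since $Y_I$ is continuous, $\int_1^eg\,dY_I$ converges. Thus $G_I$ converges whenever these integrals are bounded in $L^2$.

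If $\gamma_n=\gamma>0$, the $L^2$ bound follows from Lemmas~\ref{l:mom} and~\ref{l:reg}. Suppose instead that $\gamma_n\to0$, $b_n=b_*$ and $R_n=R^*$. For $k\ge3$ apply It\^o's formula to $Z_k/\sqrt{Z_k^2+r^2}\in[0,1]$. Its first and second derivatives are $O(r^{-1})$ and $O(r^{-2})$. Face $k$ contributes $dY_k/r$, and the other faces of its block contribute non-negative terms. So
\[
\int_1^e\frac{dY_k}r\le1+|M|+CQ',\qquad \langle M\rangle\le CQ',
\]
where $M$ is a martingale term and $Q'$ is the variable $Q$ of the $\{1,2\}$-system. The law of $Q'$ does not depend on $\gamma_n$, and it has all moments. This gives the $L^2$ bound.

\emph{Step 4: the choice.} By Steps 2 and 3 we can fix a small rational $\gamma>0$, and numbers $G$ and $\eps>0$, such that
\[
G_{I_*}\ge G+\eps,\qquad G_I\le G-\eps\quad(I\ne I_*)
\]
for all $(b,R)$ near $(b_*,R^*)$. Take a small rational $\delta>0$, and then a rational $b$ with $|\Psi(b)-1-2\delta G|<\delta\eps$. Rationals with denominators prime to $p$ are dense, and $R^{b,\delta}$ is close to $R^*$. By \eqref{e:id},
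\[
\kappa n_I-\frac12=\frac{1+2\delta G_I-\Psi(b)}{2\Psi(b)}+O(|R-R^{b,\delta}|).
\]
The numerator is at least $\delta\eps$ for $I=I_*$, and at most $-\delta\eps$ otherwise.
\end{proof}

Fix these $\gamma,b,\delta$ and put $\Sigma=\Sigma^\gamma$. From now on $R$ and $\sigma$ are given by Proposition~\ref{p:alg}. Constants $C$ depend neither on the instance nor on $m$.

\subsection{The exponents}
Read a word from left to right. The \emph{mode} is the last letter $1$ or $2$ read so far, and is $1$ initially. Let $n(w)$ be the number of letters $1$ read in mode $2$. For the word of a path on an interval, $n(w)$ differs from the number of cycles by at most one.

\begin{lemma}\label{l:prod}
For small $\eta$ and every word $w$,
\[
\log\|P_w\|\le\kappa n(w)+C\eta^{1/2}|w|+C\log(1/\eta).
\]
If the instance is not solvable and $w$ ends with $w_0$, then $P_w\sigma=\Lambda\sigma$, where
\[
\log|\Lambda|\ge\kappa n(w)-C\eta^{1/4}|w|^{18}.
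\]
\end{lemma}

\begin{proof}
Put $\eps=\eta^{1/2}$ and multiply the coordinates $3,\dots,87$ by $1/\eps$. In the new coordinates each $P_j$ is within $C\eps$ of the corresponding projection for $R^{b,0}$, and $\sigma=e_2+O(\eps)$. Let $\|v\|'$ be the sum over the blocks of $\max(\max_k|v_k|,\max_{k,l}|v_k-v_l|)$, with $k,l$ in the block. No projection of $R^{b,0}$ increases it. Define
\begin{align*}
M&=|v_2-bv_1|,& L&=(1+2b)|v_1|+\|v\|' &&\text{in mode }1,\\
M&=|v_1+2v_2|,& L&=(1+2b)|v_2|+\|v\|' &&\text{in mode }2.
\end{align*}
In each mode $M+L$ is a norm. Let $g=2$ for a letter $2$ read in mode $1$, let $g=b$ for a letter $1$ read in mode $2$, and let $g=1$ otherwise. We have the identities
\[
v_1+2v_2=2(v_2-bv_1)+(1+2b)v_1,\qquad v_2-bv_1=-b(v_1+2v_2)+(1+2b)v_2 .
\]
They show that the values $M',L'$ after one letter satisfy
\[
|M'-gM|+L'\le L+C\eps(M+L).
\]
Consequently
\[
M'+L'\le g(1+C\eps)(M+L),\qquad M'-L'\ge g(M-L)-C\eps(M+L).
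\]
The first inequality gives the upper bound.

Now let $w$ end with $w_0$. The final mode is $1$, so the product of the factors $g$ is $e^{\kappa n(w)}$. For $\sigma$ we have $M=1+O(\eps)$ and $L=O(\eps)$. If $|w|\le\eps^{-1/2}=\eta^{-1/4}$, the two inequalities give $|\Lambda|\ge e^{\kappa n(w)}(1-C\eta^{1/4})$.

For longer words we use arithmetic. In the original coordinates, $P_w\sigma$ is non-zero and $H^{|w|+1}P_w\sigma$ is an integer vector. So for every word,
\begin{equation}\label{e:height}
\log|P_w\sigma|\ge\kappa n(w)-C\eta^{-4}(|w|+1).
\end{equation}
If $|w|>\eta^{-1/4}$, then $\eta^{-4}|w|\le\eta^{1/4}|w|^{18}$, which gives the claim.
\end{proof}

\begin{prop}\label{p:exp}
There is $m_0$, independent of the instance, such that the following holds for $m\ge m_0$. For every proper $I$ with $|I|\ge2$, we have $\lambda_I<1/2$. If the instance is solvable, then $\lambda_{I_*}=0$. If it is not, then $\lambda_{I_*}>1/2$.
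\end{prop}

\begin{proof}
The products of projections for the $I$-system are submatrices of the $P_w$ with letters in $I$. Put $n_I=0$ if $I$ does not contain both $1$ and $2$. Lemmas~\ref{l:prod} and~\ref{l:mom} give $\lambda_I\le\kappa n_I+C\eta^{1/2}$. For proper $I$ and small $\eta$, this is below $1/2$ by Lemma~\ref{l:tune}.

Suppose the instance is solvable, and let $P_wR=0$, where $w$ has no equal adjacent letters. For any word $w'$, the range of $P_{w'}-I$ lies in that of $R$. Hence $P_wP_{w'}=P_w$. So the letters before the last occurrence of $w$ do not affect $\Pi(1,e^n)$. With $T_k$ defined for this $w$, the number of letters after that occurrence is at most $\max_{k\le n}T_k$. If there is no occurrence, the whole word has length at most $T_0$. By Lemma~\ref{l:word}, $\E\log^+\|\Pi(1,e^n)\|=O(\sqrt n)$, and so $\lambda_{I_*}=0$.

Suppose the instance is not solvable, and define $T_k$ for the word $w_0$. Cut the word on $[1,e^n]$ after each occurrence of $w_0$. Occurrences cannot overlap, because the letters of $w_0$ are distinct. The mode is $1$ at each cut, so $n(\cdot)$ is additive over the pieces. The pieces which begin during $[e^k,e^{k+1}]$ have total length at most $T_k$. Apply Lemma~\ref{l:prod} to the pieces ending with $w_0$, and \eqref{e:height} to the remaining one. This gives
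\[
\E\log|\Pi(1,e^n)\sigma|\ge\kappa(n\,n_{I_*}-1)-C\eta^{1/4}n\,\E T^{18}-C\eta^{-4}\big(1+\E\max_{k\le n}T_k\big).
\]
By Lemma~\ref{l:word}, $\E T^{18}$ is bounded uniformly for $R$ near $R^{b,\delta}$, and the last term is $o(n)$. Therefore $\lambda_{I_*}\ge\frac12+c_1-C\eta^{1/4}$, which exceeds $1/2$ for small $\eta$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
Given an instance, take $m\equiv1\pmod p$ larger than $m_0$ and the lengths of its words, and compute $R$. This is an algorithm, since it uses only finitely many fixed rational constants. The matrix $R$ is completely-$\mathcal S$ by regularity. We show that (a), (b) and (c) all hold if the instance is solvable, and all fail otherwise. Theorem~\ref{t:pcp} then gives the result for $d=87$. For larger $d$, add independent coordinates with normal reflection.

Suppose the instance is solvable. By Proposition~\ref{p:exp} and Theorem~\ref{t:crit}, every $I$-system with $|I|\ge2$ is pathwise unique from its origin. In particular (b) holds.

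For (a), let $Z,Z'$ be solutions from $z_0$ with the same $B$, and let $I$ be the set of zero coordinates of $z_0$. If $|I|\le1$, they never meet an edge, by Lemma~\ref{l:mom}, and so they coincide. Otherwise let $\tau>0$ be the minimum of $1$ and the first time at which either solution visits a face outside $I$. On $[0,\tau]$ the coordinates in $I$ of both solutions solve the $I$-system. At time $\tau$ they are off the edges, so they extend to solutions of the $I$-system for all time, with the same input. These coincide. Hence $(Y,Z)=(Y',Z')$ on $[0,\tau]$. The solutions also agree afterwards, because they avoid the edges.

For (c), rescale two solutions with the same $B$ by $t$ in time and by $\sqrt t$ in space. By \eqref{e:osc} the rescaled pairs are tight as $t\to\infty$. Every limit is a pair of solutions from the origin with the same Brownian motion, so its two components are equal. This gives (c).

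Suppose the instance is not solvable. By Proposition~\ref{p:exp} and Theorem~\ref{t:crit} there is no strong solution from the origin, so (a) and (b) fail. Consider the conditionally independent pair from the proof of Theorem~\ref{t:crit}. It is in the interior at time $1$. If (c) held, then $\bar Z_k-\bar Z_k'$ would tend to zero in probability. By stationarity $Z(1)=Z'(1)$, and there would be a strong solution from the origin. So (c) fails as well. \qed

\begin{thebibliography}{99}
\bibitem{An} S. Andres, Pathwise differentiability for SDEs in a convex polyhedron with oblique reflection, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 45 (2009).
\bibitem{BK} B. Baeumer and C. Kresin, Undecidability of stationarity for signed ReLU Hawkes processes, arXiv:2612.04766.
\bibitem{BB1} R. F. Bass and K. Burdzy, Pathwise non-uniqueness for Brownian motion in a quadrant with oblique reflection, arXiv:2405.06144.
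\bibitem{BB2} R. F. Bass and K. Burdzy, Uniqueness for the Skorokhod problem in an orthant: critical cases, arXiv:2407.05140.
\bibitem{BEK} A. Bernard and A. El Kharroubi, R\'egulations d\'eterministes et stochastiques dans le premier ``orthant'' de $\R^n$, \emph{Stochastics Stochastics Rep.} 34 (1991).
\bibitem{BCJ} K. Burdzy, Z.-Q. Chen and P. Jones, Synchronous couplings of reflected Brownian motions in smooth domains, \emph{Illinois J. Math.} 50 (2006).
\bibitem{DI} P. Dupuis and H. Ishii, On Lipschitz continuity of the solution mapping to the Skorokhod problem, with applications, \emph{Stochastics Stochastics Rep.} 35 (1991).
\bibitem{FGS} F. Flandoli, B. Gess and M. Scheutzow, Synchronization by noise, \emph{Probab. Theory Related Fields} 168 (2017).
\bibitem{GK} D. Gamarnik and D. Katz, Stability of Skorokhod problem is undecidable, arXiv:1007.1694.
\bibitem{HR} J. M. Harrison and M. I. Reiman, Reflected Brownian motion on an orthant, \emph{Ann. Probab.} 9 (1981).
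\bibitem{Ko} M. Korda, Lyapunov stability of polynomial vector fields is undecidable, arXiv:2609.22058.
\bibitem{Ku} T. G. Kurtz, The Yamada--Watanabe--Engelbert theorem for general stochastic equations and inequalities, \emph{Electron. J. Probab.} 12 (2007).
\bibitem{LY} F. Ledrappier and L.-S. Young, Entropy formula for random transformations, \emph{Probab. Theory Related Fields} 80 (1988).
\bibitem{LR} D. Lipshutz and K. Ramanan, On directional derivatives of Skorokhod maps in convex polyhedral domains, \emph{Ann. Appl. Probab.} 28 (2018).
\bibitem{Ne} T. Neary, Undecidability in binary tag systems and the Post correspondence problem for five pairs of words, \emph{Proc. STACS} (2015).
\bibitem{Pa} M. S. Paterson, Unsolvability in $3\times3$ matrices, \emph{Stud. Appl. Math.} 49 (1970).
\bibitem{RW} M. I. Reiman and R. J. Williams, A boundary property of semimartingale reflecting Brownian motions, \emph{Probab. Theory Related Fields} 77 (1988).
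\bibitem{TW} L. M. Taylor and R. J. Williams, Existence and uniqueness of semimartingale reflecting Brownian motions in an orthant, \emph{Probab. Theory Related Fields} 96 (1993).
\bibitem{TB} J. N. Tsitsiklis and V. D. Blondel, The Lyapunov exponent and joint spectral radius of pairs of matrices are hard, when not impossible, to compute and to approximate, \emph{Math. Control Signals Systems} 10 (1997).
\bibitem{VW} S. R. S. Varadhan and R. J. Williams, Brownian motion in a wedge with oblique reflection, \emph{Comm. Pure Appl. Math.} 38 (1985).
\bibitem{W95} R. J. Williams, Semimartingale reflecting Brownian motions in the orthant, in \emph{Stochastic Networks}, IMA Vol. Math. Appl. 71, Springer, 1995.
\bibitem{W98} R. J. Williams, An invariance principle for semimartingale reflecting Brownian motions in an orthant, \emph{Queueing Systems} 30 (1998).
\end{thebibliography}

\end{document}
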